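\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{{\sc Theorem}}
\newtheorem{prop}{{\sc Proposition}}
\newtheorem{lem}{{\sc Lemma}}
\newtheorem{defn}{{\sc Definition}}
\newcommand{\qqed}{\hspace*{\fill} $\Box$}
\newcommand{\para}[1]{\medskip\noindent(#1)\ }
\newcommand{\pf}{\noindent{\sc Proof.\quad}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cL}{{\mathcal L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Spec}{Specan}
\DeclareMathOperator{\Proj}{Projan}

\title[Singular fibres over special points]{Singular fibres of Lagrangian fibrations over special points of the discriminant locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

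\begin{document}
\begin{abstract}
We classify, up to an unramified covering, the fibres $F$ of projective Lagrangian fibrations on $2n$-dimensional symplectic manifolds for which $H^1(F,\Q)$ has an isotropic subspace of dimension $n-1$. The base point need not be general in the discriminant locus. Such a fibre is described by a Kodaira fibre, an affine map into its alcove complex and a periodic hyperplane arrangement, and every admissible choice of these occurs. On fourfolds this covers every fibre with $b_1\neq 0$ and gives an explicit list. We also show that every component of every fibre on a fourfold is rational, birationally elliptic ruled, bielliptic or abelian.
\end{abstract}
\maketitle

\section{Introduction}

We begin with the fibrations and the fibres to be studied.

\begin{defn}
Let $(X,\sigma)$ be a holomorphic symplectic manifold of dimension $2n\ge4$. A Lagrangian fibration is a flat projective morphism $f:X\to B$ onto a manifold, with connected fibres, whose smooth fibres are Lagrangian. Fix an $f$-ample class $H$. A fibre $F$ has complexity at most one if $H^1(F,\Q)$ contains an $(n-1)$-dimensional subspace which is isotropic for the form $\int_{[F]}\alpha\beta H^{n-1}$.
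\end{defn}

\noindent{\sc Remark.\quad}
The condition holds whenever $b_1(F)\ge 2n-3$. For $n=2$ it means $b_1(F)\ne0$. A fibre over a general point of the discriminant locus has an abelian part of dimension $n-1$, hence $b_1\ge 2n-2$ (see \cite{kim,dcks}).

\medskip

Kodaira \cite{kodaira} classified the singular fibres of minimal elliptic surfaces. Matsushita \cite{matsu} treated the fibres over general points of the discriminant locus for $n=2$, and Hwang and Oguiso \cite{ho1,ho2} treated them for all $n$. The most complete result is due to Kim \cite{kim}, who classifies the minimal one-parameter degenerations with an abelian part of dimension at least $n-1$. Over special points the abelian part can be smaller, or zero, and these results do not apply. In this paper we extend the classification to all fibres of complexity at most one.

Let $C$ be a non-multiple Kodaira fibre, possibly smooth, of a minimal elliptic surface $w:S\to\Delta$ over a disc. Let $\Lambda$ be the lattice spanned by its components, $\Lambda^\vee$ its dual and $\delta=[C]$. A \emph{root} is an element of $\Lambda$ of square $-2$. The root hyperplanes triangulate the affine space
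\[
{\mathbb A}=\{\kappa\in\Hom(\Lambda,\R)\mid\kappa(\delta)=1\}
\]
into alcoves. The vertices of the fundamental alcove correspond to the components of $C$. Through the affine Weyl group, every vertex $\nu$ thus determines a component $C_\nu$, of multiplicity $m_\nu$. We write $\St(\nu)$ for the open star of $\nu$. If $C$ is irreducible, ${\mathbb A}$ is a single vertex.

\begin{defn}\label{datum}
A datum on a lattice $M$ consists of $C$ and the following.
\begin{enumerate}
\item A rational affine map $\kappa:M_\R\to{\mathbb A}$. We denote its linear part by $\xi$ and the finite root system annihilated by $\kappa(s)$ by $R_s$. We put $J=\bigcap_sR_s$.
\item A homomorphism $\lambda:M\to\Lambda^\vee/\Z J$ which induces $\xi$ under the identification $(\Lambda^\vee/\Z J)\otimes\Q=J^\perp$.
\item A locally finite set $\cH$ of rational affine hyperplanes in $M_\R$, invariant under a subgroup of finite index in $M$. We denote by $\cH_s$ the set of those through $s$.
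\end{enumerate}
The datum is admissible if, for every $s$ and every $R$ which is empty or an irreducible component of $R_s$, the system $R$ is of type $A$ and the map
\[
M\longrightarrow \widehat G(s,R):=\Hom(\Z R,\Z)/\Z(J\cap R)\ \oplus\ \Z^{\cH_s}
\]
given by $\lambda$ and the primitive normals of the hyperplanes is surjective.
\end{defn}

Write $R=A_{d-1}=\{\varepsilon_i-\varepsilon_j\}$, with $d=1$ if $R$ is empty. Then $J\cap R$ divides the $d$ indices into blocks, and
\[
\widehat G(s,R)=\Z^{k+1}/\Z(p_0,\dots,p_k),
\]
where the positive $p_i$ are the sizes of the blocks and there is one $p_i=0$ for each member of $\cH_s$. Let $S_s$ be obtained from $S$ by contracting all components of $C$ except the $C_\nu$ with $\kappa(s)\in\St(\nu)$. Its singular points correspond to the components of $R_s$. Let $C_s=\{w=0\}\subset S_s$.

\begin{thm}\label{main}
Let $F$ be any fibre of complexity at most one. Then there exist an admissible datum on a lattice $M$ of rank $n-1$, an integer $m\ge1$, an unramified covering $\tilde F\to F$ with group $\Z^{n-1}$, and an action of $T=\Hom(M,\C^*)$ on $\tilde F$, with the following properties.
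\begin{enumerate}
\item $\tilde F$ is a union of invariant open sets $F_s$ $(s\in M_\R)$, and the quotient of $F_s$ by $T$ is the curve $mC_s$. Over a neighbourhood of a point of $C_s$ with root system $R$, the space $F_s$ is
\[
T\times_G\{(x_i,y_i)\in\C^{2k+2}\mid x_iy_i=p_iz\ \ (0\le i\le k),\ \ w^m=0\}.
\]
Here $G$ has character group $\widehat G(s,R)$, and $w$ is regarded as a function of the invariants $z$, $\prod x_i^{p_i}$ and $\prod y_i^{p_i}$.
\item The irreducible components of $\tilde F$ correspond bijectively to the pairs of a vertex $\nu$ and a chamber $\Pi$ of $\cH$ such that $\Pi\cap\kappa^{-1}(\St(\nu))$ is not empty. Such a component has multiplicity $mm_\nu$. It is compact if and only if this set is bounded.
\end{enumerate}
Conversely, every admissible datum arises from a fibre of a Lagrangian fibration, with $m=1$.
\end{thm}

On fourfolds the result is explicit. Here $M=\Z$, and we regard $\xi$ and $J$ as a vector and a subsystem for the finite root system in $\Lambda/\Z\delta$.

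\begin{thm}\label{four}
Let $F$ be any fibre of a Lagrangian fibration on a fourfold.
\begin{enumerate}
\item Either $F_{\rm red}$ is a smooth abelian or bielliptic surface, or every component of $F$ is rational or birational to an elliptic ruled surface.
\item If $b_1(F)\neq0$, the infinite cyclic covering $\tilde F$ of Theorem \ref{main} is of one of the following kinds.
\begin{enumerate}
\item $\tilde F$ is a Seifert $\C^*$-bundle with torsion Chern class over $mC_s$.
\item $\tilde F$ is a bundle over $mC$ whose fibre is an infinite chain of projective lines.
\item All components of $\tilde F$ are compact rational surfaces, and $(C,J,\xi)$ appears in Table \ref{list}, up to an automorphism of the root system.
\end{enumerate}
Every entry of Table \ref{list} occurs.
\end{enumerate}
\end{thm}

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
$C$ (root system) & $J$ & $\xi$\\ \hline
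$I_r$ $(r\ge2)$, $III$, $IV$ (type $A$) & $\sum_jA_{p_j-1}$ & $u_j/p_j$ on the $j$-th block\\ \hline
$I^*_{r-4}$ $(D_r)$ & $\emptyset$ & $(1,0,\dots,0)$\\
 & $A_1$ & $(\frac12,\frac12,0,\dots,0)$\\
 & $lA_1$, $0\le 2l<r$ & $(\frac12,\dots,\frac12,0^{2l})$\\
 & $A_2+lA_1$, $r=2l+3$ & $(\frac16,\frac16,\frac16,0^{2l})$\\ \hline
$IV^*$ $(E_6)$ & $\emptyset$ & $\varpi_1$\\
 & $\langle\alpha_1\rangle$ & $\varpi_3/2$\\
 & $\langle\alpha_2,\alpha_3\rangle$ & $\varpi_1/2$\\
 & $\langle\alpha_1,\alpha_2,\alpha_3\rangle$ & $\varpi_4/6$\\ \hline
$III^*$ $(E_7)$ & $\emptyset$ & $\varpi_7$\\
 & $\langle\alpha_7\rangle$ & $\varpi_6/2$\\
 & $\langle\alpha_2,\alpha_3\rangle$ & $\varpi_1/2$\\ \hline
\end{tabular}
\medskip
\caption{The notation is Bourbaki's. In type $A$, the vectors $(p_j,u_j)$ take two or three of the values $e,e',e+e'$, for a basis $e,e'$ of $\Z^2$. In type $D$, $lA_1$ pairs off the zero coordinates, and the remaining factor is the block of nonzero coordinates.}
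\label{list}
\end{table}

\noindent{\sc Remark.\quad}
The fibres of \cite{matsu} belong to (a) and (b). Types $II$ and $II^*$ never occur in (c). Theorem \ref{four}~(1) is special to fourfolds: the nilpotent cone of the six-dimensional $SL_2$ Hitchin system of odd degree has a component birationally ruled over a curve of genus $17$ \cite[\S7]{hitchin}.

Two things are not achieved here. For fibres on fourfolds with $b_1=0$, such as a product of two cuspidal curves, we prove only Theorem \ref{four}~(1). Also, we do not list the possible deck transformations of $\tilde F$ or the values of $m$. Over general points, \cite{ho2,kim} are more precise in this respect.

\medskip

The proof is by symplectic reduction. Tolman \cite{tolman} used a circle-valued moment map with $K3$ orbifolds as reduced spaces, and our local models are holomorphic versions of those of \cite{kt}. Periodic arrangements appear in the Hausel--Proudfoot fibrations \cite{dms}. The existence proof adapts Mumford's construction \cite{mumford} and Kaledin's twistor deformation \cite{kaledin}.

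Section 2 recalls known results. Section 3 contains the key proposition and the direct part of Theorem \ref{main}. The converse is proved in Section 4, and Theorem \ref{four} in Section 5.

\section{Preliminaries}

\para{2.1} We use the following facts on K\"ahler quotients. The first is in \cite{hl,hhl,sjamaar}. The second combines the holomorphic slice theorem with the equivariant Darboux theorem; see \cite{losev,mayrand}.

\begin{thm}\label{quotient}
Let a torus $T=K^\C$ act holomorphically on a K\"ahler manifold $Y$. Suppose that $K$ preserves the K\"ahler form and has an invariant moment map $\mu$.
\begin{enumerate}
\item The set $Y_s$ of points whose orbit closure meets $\mu^{-1}(s)$ is open. It has a normal analytic Hilbert quotient homeomorphic to $\mu^{-1}(s)/K$, on which the reduced form defines a K\"ahler class. The stabilizer $G$ of $o\in\mu^{-1}(s)$ is the complexification of its stabilizer in $K$.
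\item Suppose that $T$ preserves a holomorphic symplectic form, with invariant moment map $a$, and that $a(o)=0$. Then a saturated neighbourhood of $To$ in $Y_s$ is isomorphic, as a holomorphic Hamiltonian $T$-manifold, to a saturated neighbourhood of the zero section in $T\times_G({\mathfrak g}^\perp\times V)$, where $V$ is a symplectic $G$-module.
\end{enumerate}
\end{thm}

\para{2.2} Consider a smooth family of symplectic surfaces over a small polydisc with coordinate $a$, and an $ADE$ configuration of $(-2)$-curves in its central member. The following facts are standard \cite{brieskorn,bw,br}.
\begin{enumerate}
\item The contraction of the configuration extends to the family. Line bundles near the configuration are determined by their degrees.
\item In type $A_{d-1}$ the contracted family is $xy=\prod_{j=1}^d(z-\phi_j(a))$. The symplectic form is a unit times $dx\wedge dz/x$, so its period over $\varepsilon_i-\varepsilon_j$ is a unit times $\phi_i-\phi_j$.
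\item Every family with such an equation has simultaneous resolutions. They identify the second homology of the resolved members, and the identifications differ by the Weyl group. For $d=2$ and $\phi_1\not\equiv\phi_2$ there are two resolutions. They are related by a flop, which induces the reflection.
\item The semi-universal deformation of a rational double point has a simultaneous resolution over the Cartan subalgebra. By (2), the period of a simple root is a unit times that root. Hence the period map is a local isomorphism.
\end{enumerate}

\para{2.3} The next two statements are used only for Theorem \ref{four}~(1).

\begin{thm}[{\cite[Theorem 1.3, Proposition 3.1]{ho1}}]\label{general}
The discriminant locus $D$ of a Lagrangian fibration is empty or a hypersurface. Over a general point of a component of $D$, either the fibre is a multiple of a smooth variety, or the normalization of each of its components is a $\PP^1$-bundle over an $(n-1)$-dimensional torus.
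\end{thm}

\begin{lem}\label{ran}
At a nonconstant map $g:\PP^1\to X$, the space $\Hom(\PP^1,X)$ has dimension at least $2n+1$.
\end{lem}

\pf This is Ran's bound \cite{ran}. As $X$ is not compact, we recall the argument of \cite{kl}. Locally the space is the zero scheme $Z$ of a section $e$ of a vector bundle $E$ on a manifold $W$. Here $\dim W-{\rm rk}\,E=2n$, and the cokernel of $de$ is the obstruction sheaf, with fibre $H^1(g^*T_X)$. The maps $g^*T_X\cong g^*\Omega_X\to\Omega_{\PP^1}$ give a surjection $\theta:E|_Z\to\cO_Z$ with $\theta\circ de=0$.

If $e=t^je_0+\cdots$ along an arc through $g$, the arc lies in $Z$ modulo $t^j$, so $\theta(e_0)=0$. Thus the fibre at $g$ of the normal cone of $Z$ lies in a hyperplane of $E_g$. The cone has pure dimension $\dim W$, which gives the bound.
\qqed

\section{Reduction to an elliptic surface}

\para{3.1} In this section $F=f^{-1}(0)$ has complexity at most one, and we shrink $B$ around $0$ freely. The key proposition is the following.

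\begin{prop}\label{key}
There are an admissible datum on a lattice $M$ of rank $n-1$, coordinates $(a,v):B\to M_\C\times\C$, and a covering $\tilde X\to X$ with group $\Z^{n-1}$, such that the following hold.
\begin{enumerate}
\item $T$ acts on $\tilde X$ over $B$, with holomorphic moment map $a$ and K\"ahler moment map $\mu$. The map $(f,\mu)$ is proper.
\item Let $X_s\to Q_s$ be the quotient at level $s$. Then $\{a=0\}\subset Q_s$ is the surface $S_s$, and $v=w^m$ on it.
\item The stabilizer of the closed orbit over a point of $C_s$ with root system $R$ has character group $\widehat G(s,R)$.
\end{enumerate}
\end{prop}

\para{3.2} We first construct the action.

\begin{lem}\label{action}
There are $M$, $(a,v)$ and $\tilde X$ satisfying Proposition \ref{key}~{\rm(1)}.
\end{lem}

\pf We may assume that $B$ is a ball, that $F\subset X$ is a homotopy equivalence, and that $H$ contains a K\"ahler form $\omega$. Let $X_b$ be a smooth fibre.

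The restriction $H^1(X,\Q)\to H^1(X_b,\Q)$ is injective. Indeed, over $B\setminus D$ a class in its kernel is pulled back from the base. A small loop around a component of $f^{-1}(D)$ maps to a positive multiple of a meridian of $D$. So the class on $B\setminus D$ vanishes on all meridians, and is zero. Finally $H^1(X,\Q)$ injects into $H^1(X\setminus f^{-1}(D),\Q)$.

By duality with respect to $\omega$, the given isotropic subspace therefore defines a primitive isotropic sublattice $N\subset H_1(X_b,\Z)$ of rank $n-1$. Put $M=N^\vee$, $T=N_\C/N$ and $K=N_\R/N$. Let $\zeta\in N$ correspond to a closed one-form $\alpha$ on $X$. The current $f_*(\sigma\wedge\alpha\wedge\omega^{n-1})$ is closed and of type $(1,0)$, so it is a closed holomorphic one-form. Over $B\setminus D$ it is a fixed multiple of the period form $\int_\zeta\sigma$. Hence $\int_\zeta\sigma=d\langle\zeta,a\rangle$ for a holomorphic map $a:B\to M_\C$ with $a(0)=0$. The Hamiltonian flow of $\langle\zeta,a\rangle$ has period one on smooth fibres, hence everywhere. This defines an action of $T$ on $X$, and $K$ acts freely on smooth fibres.

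Average $\omega$ over $K$. The closed forms $\iota_\zeta\omega$ have rational periods, which define a homomorphism $\pi_1(X)\to M_\Q$. Its image $\Gamma$ is a lattice of full rank, since $\omega$ is nondegenerate on $X_b$. Let $\tilde X$ be the corresponding covering. As $N$ is isotropic, the action of $T$ lifts. The forms $\iota_\zeta\omega$ become exact and give a moment map $\mu:\tilde X\to M_\R$ with $\mu\circ\gamma=\mu+\gamma$ for $\gamma\in\Gamma$. Thus $(f,\mu)$ is proper.

The fixed locus of a circle in $K$ is a proper symplectic submanifold. So it contains no component of the preimage $\tilde F$ of $F$, these being Lagrangian. By Theorem \ref{quotient}~(1), a general point of each component of $\tilde F$ has finite stabilizer. In particular no nonzero $\zeta\in N_\C$ gives a vector field vanishing on $\tilde F$. Hence $a$ is a submersion at $0$, and we complete it to coordinates $(a,v)$.
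\qqed

\para{3.3} We compute the quotients locally. Let $o\in\tilde F\cap\mu^{-1}(s)$ have stabilizer $G$ of dimension $k$. In Theorem \ref{quotient}~(2), $V$ is a faithful $G$-module of dimension $2k+2$. Take Darboux coordinates $x_i,y_i$ $(0\le i\le k)$ which are eigenfunctions. Then $G$ has codimension one in $(\C^*)^{k+1}$, so it is the kernel of a nonzero character $(p_0,\dots,p_k)$. Interchanging $x_i$ and $y_i$ up to sign, we arrange that $p_i\ge0$.

The invariants of $V$ are generated by $z_i=x_iy_i$, $x=\prod x_i^{p_i}$ and $y=\prod y_i^{p_i}$. The moment map consists of the coordinate in ${\mathfrak g}^\perp$ and the class of $(z_i)$ modulo $\C(p_i)$. So $z_i=p_iz+\ell_i(a)$ for an invariant $z$ and linear forms $\ell_i$. In the coordinates $(x,y,z,a)$, the space $Q_s$ is
\begin{equation}\label{local}
xy=\prod_{p_i>0}\bigl(p_iz+\ell_i(a)\bigr)^{p_i}.
\end{equation}
The reduced holomorphic form on the fibres of $a$ is a constant times $dx\wedge dz/x$. It therefore generates the relative dualizing sheaf. The surface $S'_s=\{a=0\}\subset Q_s$ has a point of type $A_{d-1}$ at the image of $o$, where $d=\sum p_i$.

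By $\Gamma$-periodicity we may assume that these charts cover $\tilde X$. They show that a circle $\zeta$ has fixed points only where $\langle\zeta,a\rangle=0$.

Consider a fibre of $\tilde X\to B$ on which all stabilizers are finite. Along an orbit of $\exp(iN_\R)$, the map $\mu$ is the gradient of a convex function. This function is uniformly convex, because the fibre is compact modulo $\Gamma$. So the orbit meets every level of $\mu$, and the fibre lies in every $X_s$. This applies to the fibres over $B\setminus D$, and to those for which $a$ lies on no rational hyperplane.

\begin{lem}\label{surface}
The surfaces $S'_s$ have a common minimal resolution $S$. On it $v=w^m$, where $w:S\to\Delta$ is a minimal elliptic fibration with non-multiple central fibre $C$.
\end{lem}

\pf The map $Q_s\to B$ is proper. Over every small ball around $0$, the manifold $\tilde X$ is connected and $X_s$ contains its part over $B\setminus D$. So $Q_s$ is connected over every such ball, and its central fibre is connected. The function $v$ is not constant on $S'_s$, because $\dim F=n$. The Stein factorization gives $v=w^m$. The minimal resolution of $S'_s$ has trivial canonical bundle. Hence it is a minimal elliptic surface, without multiple fibre by Kodaira's canonical bundle formula.

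For $s'$ near $s$, properness gives $X_{s'}\subset X_s$, and so a proper bimeromorphic morphism $Q_{s'}\to Q_s$. It matches the generators of the dualizing sheaves. It is therefore an isomorphism over the smooth locus of $Q_s$, and $S'_{s'}\to S'_s$ is a crepant bimeromorphic morphism. The lemma follows since $M_\R$ is connected.
\qqed

\para{3.4} {\sc Proof of Proposition \ref{key}.\quad}
It remains to construct the datum.

{\it The maps $\kappa$ and $\lambda$.} Fix $a_0\in M_\C$ on no rational hyperplane. For small $t>0$, the surface $\Sigma=a^{-1}(ta_0)/T$ is the fibre of $Q_s$ over $ta_0$ for every $s$. Let $\tilde\Sigma$ be its minimal resolution. By (\ref{local}), $Q_s$ has simultaneous resolutions, and each identifies $H_2(\tilde\Sigma,\Z)$ with $H_2(S,\Z)=\Lambda$. For $s'$ near $s$, a simultaneous resolution of $Q_{s'}$ is also one of $Q_s$. By (2.2), all these identifications differ by the affine Weyl group. We fix one.

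Let $\kappa(s)\in H^2(\tilde\Sigma,\R)$ be the pull-back of the K\"ahler class of $Q_s$. For $\chi\in M$, let $L_\chi$ be the sheaf of $\chi$-eigenfunctions on $\Sigma$. The class $\kappa(s)$ is the image of the equivariant class defined by $\omega$ and $\mu-s$. So, with the appropriate sign for $\mu$, the map $\kappa$ is affine with linear part $\xi(\chi)=c_1(L_\chi)$, as in \cite{dh}. Since $[\omega]$ is rational, we can translate $\mu$ to make the equivariant class rational. The affine function $\kappa(s)(\delta)$ is positive, hence constant. We rescale $\omega$ to make it $1$.

Transported to $S$ by a simultaneous resolution of $Q_s$, the class $\kappa(s)$ vanishes on the curves contracted in $S'_s$ and is positive on the other components. Therefore $S'_s=S_s$, and $R_s$ is the root system of its singular points. For almost all $s$ the stabilizers on $\mu^{-1}(s)$ are finite, and (\ref{local}) is a product family. So $J$ is the root system of the singular points of $\Sigma$. We put
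\[
\lambda(\chi)=c_1(L_\chi)\in H^2(\Sigma_{\rm reg},\Z)=\Lambda^\vee/\Z J .
\]

{\it The arrangement.} In the chart of (3.3), each index with $p_i=0$ gives a coordinate circle $e_i\in N$. These are exactly the circles whose fixed locus has codimension two at $o$. The chart shows that the set $\{\pm e_i\}$ is locally constant on $S_s$, hence constant. Let $\cH_s$ consist of the hyperplanes $s+e_i^\perp$.

Over a smooth point of $S_s$, the fibre of $X_s$ is $T\times_G\prod_{p_i=0}\{x_iy_i=0\}$. On it $\langle e_i,\mu-s\rangle$ vanishes exactly where $x_i=y_i=0$, because this function is strictly monotone along the nonconstant orbits of the imaginary flow of $e_i$. Hence $\cH_{s'}=\{h\in\cH_s\mid s'\in h\}$ for $s'$ near $s$. It follows that $\cH=\bigcup\cH_s$ is locally finite, and that $\cH_s$ is the set of its members through $s$. The arrangement is $\Gamma$-invariant. It is rational because the equivariant class is.

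{\it Admissibility.} Let $R$ belong to the point of $S_s$ under $o$. It is of type $A$. On the part of $\Sigma$ in the chart, $L_\chi$ depends only on $\chi|_G$. If $\chi|_G$ is the weight of $x_i$, then $x_i$ is a section of $L_\chi$. For $p_i=0$ it has no zero. For $p_i>0$ its divisor is $\{x=z_i=0\}$. The class of this divisor in $\Hom(\Z R,\Z)/\Z(J\cap R)$ is that of $\varepsilon_j$, for any $j$ in the $i$-th block. So the map of Definition \ref{datum} is the restriction of characters from $T$ to its subgroup $G$. This proves its surjectivity, and also (3).
\qqed

\para{3.5} {\sc Proof of the direct part of Theorem \ref{main}.\quad}
Put $F_s=\tilde F\cap X_s$. Since $\tilde F=\{a=v=0\}$, assertion (1) follows from Proposition \ref{key} and (3.3).

If $s$ lies on no member of $\cH$, then $X_s\to Q_s$ is a principal $T$-bundle over the smooth locus of $S_s$. So each $\nu$ with $\kappa(s)\in\St(\nu)$ determines a component $Y(s,\nu)$ of $\tilde F$, lying over $C_\nu$ and of multiplicity $mm_\nu$. It is locally constant in $s$, hence constant on the convex set $\Pi\cap\kappa^{-1}(\St(\nu))$.

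Conversely, let $Y$ be a component. Let $Y^\circ\subset Y$ be the set of smooth points of $\tilde F_{\rm red}$ with finite stabilizer. By (3.2) it is the complement of a proper analytic subset, so it is connected. For $o\in Y^\circ$, the value $s=\mu(o)$ lies in a chamber $\Pi$, and the image of $o$ in $S_s$ lies on a unique curve $C_\nu$. The pair $(\nu,\Pi)$ is locally constant on $Y^\circ$, hence constant. This gives the inverse correspondence. Moreover $\mu(Y^\circ)=\Pi\cap\kappa^{-1}(\St(\nu))$. As $\mu$ is proper on $\tilde F$, we obtain (2).
\qqed

\section{Construction of fibrations}

\para{4.1} In this section we prove the converse part of Theorem \ref{main}.

\begin{prop}\label{existence}
Every admissible datum is obtained by Proposition \ref{key} from a Lagrangian fibration, with $m=1$.
\end{prop}

After a rational translation of $M_\R$ and an element of the affine Weyl group, we may assume that $R_0=J$, that $\cH_0$ is empty, and that $\kappa(0)$ lies in the closed fundamental alcove. In this section $s$ is rational, and $N=M^\vee$.

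Take a Weierstrass equation over a disc $\Delta$, with coordinate $v$, whose resolved central fibre has the type of $C$. Adding monomials $v^j$ and $xv^j$ gives a semi-universal deformation of its rational double point, if there is one. Resolve it simultaneously and equip the members with the form $dv\wedge dx/y$. By (2.2), a suitable pull-back to a polydisc $U\subset M_\C$ is an elliptic fibration
\[
\tilde Q\longrightarrow B=U\times\Delta,
\]
whose member over $a\in U$ is a symplectic surface with $[\sigma_a]=\xi(a)$. The fibres over $B$ are curves, so every element of $\Lambda^\vee$ is the class of a line bundle.

Given $s$, take a minimal gallery from the fundamental alcove to an alcove containing $\kappa(s)$. The roots crossed satisfy $\kappa(s)(\alpha)<0\le\kappa(0)(\alpha)$, so their periods do not vanish identically. We can therefore flop them in turn, after which $\kappa(s)$ is nef on the central fibre. Contracting the curves on which it vanishes gives a family $Q_s\to B$ with central surface $S_s$. The only divisors contracted are those of $J$. So all $Q_s$ are isomorphic in codimension one to $Q=Q_0$.

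Choose a $\Q$-divisor $A$ on $Q$ of class $\kappa(0)$. Choose Weil divisors $L_\chi$ of class $\lambda(\chi)$, additive in $\chi\in M$. Then $A+L_s$ is $\Q$-Cartier and relatively ample on $Q_s$.

\para{4.2} We build the covering space. Write each member of $\cH$ as $\{h=0\}$, where $h(0)<0$ and $h$ has primitive linear part $e_h\in N$. Put $a_h=\langle e_h,a\rangle$ and
\[
\Phi(s)=\sum_{h}\max(0,h(s))\,{\rm div}(a_h).
\]
This is a convex function with values in divisors on $B$. Let $\pi:Q\to B$ be the projection, and consider the graded $\cO_B$-algebra
\[
\cR=\cO_B\oplus\bigoplus_{l,\chi}\pi_*\cO_Q\bigl(lA+L_\chi-l\Phi(\chi/l)\bigr).
\]
Here $\chi\in M$, and $l$ runs over the positive multiples of a sufficiently divisible integer. We call $\chi/l$ the slope.

For a rational polytope $P$, the slopes in $P$ span a subalgebra $\cR_P$. It is finitely generated. Indeed, $P$ is a finite union of rational polytopes on each of which $\Phi$ is affine and the divisors $A+L_s$ are semiample on one model. For $s$ in the interior of $P$, the locus in $\Proj\cR_P$ where some section of slope $s$ is nonzero is
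\[
X_s=\Spec_{Q_s}\bigoplus_\chi\cO\bigl(L_\chi-\Phi'_s(\chi)\bigr),
\]
where $\Phi'_s$ is the directional derivative at $s$. These open sets and their intersections do not change when $P$ grows. Their union over all $s$ is thus a Hausdorff space $\tilde X$ with an action of $T$. By the next lemma, one small $B$ serves for all $s$.

\begin{lem}\label{period}
There is a subgroup $\Gamma\subset M$ of finite index such that, for $\gamma\in\Gamma$, the algebra $\cR$ has an automorphism which shifts slopes by $\gamma$. On a general fibre of $\tilde X\to B$ it induces a translation of a semi-abelian variety.
\end{lem}

\pf Choose $\Gamma$ so that it preserves $\cH$ and each $L_\gamma$ is Cartier on $Q$. As $L_\gamma$ has degree zero on the fibres, it defines a meromorphic translation $\tau$ of $\tilde Q$. We normalize it so that $\tau^*E\sim E+(\deg E)L_\gamma$ on general fibres, for every divisor $E$. Since $\tilde Q$ is smooth with trivial canonical bundle, $\tau$ is an isomorphism in codimension one.

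Let $a$ lie on no rational hyperplane. A fibre component of the surface $\tilde Q_a$ has period zero, so its class is annihilated by $\xi(M)$. Hence $L_\gamma$ has degree zero on all these components. So it defines a section of the identity component of the N\'eron model, and $\tau$ preserves each of them. The class $\tau^*E-E-(\deg E)L_\gamma$ is thus vertical, and has degree zero on all these components. By Zariski's lemma it comes from $B$, and is trivial. Therefore, on $Q$,
\[
\tau^*(lA)\sim lA+lL_\gamma,\qquad \tau^*L_\chi\sim L_\chi .
\]
Moreover $\Phi(s+\gamma)-\Phi(s)$ is affine in $s$, with values in principal divisors. This gives the automorphism.

A general fibre of $\tilde X\to B$ is a $T$-bundle of degree zero over an elliptic curve, that is, a semi-abelian variety. An automorphism of it which commutes with $T$ and covers a translation is a translation.
\qqed

\begin{lem}\label{smooth}
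The space $\tilde X$ is smooth, and flat over $B$. For a suitable choice of the $L_\chi$ it has a $T$-invariant symplectic form $\sigma$ with moment map $a$.
\end{lem}

\pf By (2.2), near a point of $C_s$ the family $Q_s$ is $xy=\prod z_i^{p_i}$, with one factor $z_i=z-\phi_i(a)$ for each block. The differences $\phi_i-\phi_j$ are units times the linear forms given by $\xi$. By admissibility, the $z_i$ and the $a_h$ $(h\in\cH_s)$ are part of a coordinate system on the $(z,a)$-space. The local class group is $\Hom(\Z R,\Z)/\Z(J\cap R)$, by (2.2)~(1). Each $h\in\cH_s$ contributes two variables with $x_hy_h=a_h$. Comparing eigenfunctions with those in (3.3), we find that $X_s$ is locally
\[
T\times_G(\C^{n-1-k}\times\C^{2k+2}).
\]
Admissibility says that $G\to T$ is injective, so this is smooth. The chart also shows that the central fibre has dimension $n$, which gives flatness.

We construct $\sigma$ first on $X_0$. By the equivariant Darboux theorem with parameters, $Q$ is locally $(\C^2/\Z_p)\times U$ and $X_0$ is locally $(T\times\C^2\times U)/\Z_p$, where $\Z_p$ is cyclic of order $p$. So we have local symplectic forms $\sigma_j$, with moment map $a$, which reduce to $\sigma_a$. Their differences form a cocycle in the sheaf ${\mathcal Z}$ of closed orbifold two-forms on $Q$ vanishing on the fibres of $a$. The relative Poincar\'e lemma gives an exact sequence
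\[
0\to a^{-1}\Omega^1_{U,{\rm closed}}\to a^*\Omega^1_U=N\otimes\cO_Q\stackrel{d}{\to}{\mathcal Z}\to0 .
\]
Regluing $X_0$ by the exponential of a cocycle in $N\otimes\cO_Q$ does not change $\lambda$. It changes our class in $H^1({\mathcal Z})$ by the image of that cocycle. So the only obstruction to gluing the $\sigma_j$ lies in
\[
H^2(Q,a^{-1}\Omega^1_{U,{\rm closed}})=H^2(S_0,\C)\otimes\Omega^1_{\rm closed}(U).
\]
To compute it, take a smooth connection form $\vartheta$ on $X_0\to Q$. The forms $\sigma_j-d\langle a,\vartheta\rangle$ descend to closed forms on $Q$ with the same differences. On the fibre over $a$ they represent $[\sigma_a]-\xi(a)$, with the sign convention for the moment map chosen accordingly. By Stokes' theorem the obstruction is, up to sign, the differential of this function of $a$. It vanishes by our choice of periods.

Away from the divisors $a_h=0$, the spaces $X_s$ and $X_0$ agree in codimension one. Along such a divisor they differ generically in two ways. The first is a substitution $t\mapsto t\cdot e_h(a_h)^j$ in the torus coordinate, which preserves $\sigma$ since $da_h\wedge d\log a_h=0$. The second is the chart $x_hy_h=a_h$, in which $da_h\wedge d\log x_h=dy_h\wedge dx_h$. So $\sigma$ extends as a symplectic form in codimension one, hence to all of $\tilde X$.
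\qqed

\para{4.3} We now divide by $\Gamma$. Let $\gamma_i$ be a basis of $\Gamma$, let $e_i\in N_\Q$ be the dual basis, and put $a_i=\langle e_i,a\rangle$. Let $P_0$ be a fundamental parallelepiped. Choose $l$ and a finite set $u$ of eigensections of degree $l$ which generates the $l$-th Veronese subalgebra of $\cR_{P_0}$. Put $\cL=\cO(l)$.

Lemma \ref{period} gives automorphisms $g_i$ of $(\tilde X,\cL)$, which commute on $\tilde X$. Their commutators on $\cL$ are units on $B$. Composing $g_j$ with the map $B\to T=N_\C/N$ given by $\phi e_i$, for a function $\phi$, changes only its commutator with $g_i$. The change is a factor $e^{\pm2\pi\sqrt{-1}\,l\phi}$. So we may assume that the $g_i$ commute on $\cL$ and define an action $\gamma\mapsto g_\gamma$.

\begin{lem}\label{proper}
After composing the $g_i$ with constant elements of $T$ and shrinking $B$, the group $\Gamma$ acts freely and properly, and $\tilde X/\Gamma$ is projective over $B$.
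\end{lem}

\pf We make the series $\Theta=\sum_\gamma\|g_\gamma^*u\|^2$ converge. Let $B'\subset B$ be a compact set over which $\pi$ is smooth and no $a_h$ vanishes. Over $B'$, the space $\tilde X$ is a principal $T$-bundle with compact base, and $\cL$ has a $T$-invariant metric. Choose there a continuous map $\rho$ to $N_\R$ with $\rho\circ t=\rho+\log|t|$ for $t\in T$. Each $g_i$ changes $\rho$ by a bounded amount, and changes the logarithm of the metric by $O(1+|\rho|)$. Hence
\[
\log\|g_\gamma^*u\|\le c_0(1+|\gamma|)(1+|\gamma|+|\rho|),
\]
with a constant $c_0$ depending on $B'$. Compose $g_i$ with $t_i\in T$, where $\log|t_i|=-ce_i$ and $t_i$ is positive real. The $g_i$ still commute. Each member of $g_\gamma^*u$ is multiplied by a constant of modulus $\exp(-cl|\gamma|^2/2+O(|\gamma|))$. For large $c$, the series converges locally uniformly over $B'$.

Each point of the central fibre has a neighbourhood whose points lie on analytic discs with boundaries in a compact set over some such $B'$. After shrinking $B$, finitely many of these neighbourhoods cover $\tilde X$ modulo $T\times\Gamma$. So one $B'$ suffices. By the maximum principle, $\Theta$ converges locally uniformly on $\tilde X$.

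Let $W$ be the set where $\|u\|\ge\|g_\gamma^*u\|$ for all $\gamma$. By convergence, its translates form a locally finite covering of $\tilde X$. Let $P$ be a parallelepiped made of translates of $P_0$, with $P_0$ in its interior. The corresponding translates of $u$ have no common zero on $\Proj\cR_P$. So the inequalities for these translates define a closed subset of $\Proj\cR_P$ on which $u\ne0$. This subset lies in $\tilde X$ and contains $W$. Hence $W$ is proper over $B$.

The action is therefore proper, with quotient proper over $B$. It is free because $\Gamma$ is torsion-free. Finally $1/\Theta$ is an invariant metric on $\cL$ with relatively positive curvature.
\qqed

\para{4.4} {\sc Proof of Proposition \ref{existence}.\quad}
We must make the $g_i$ symplectic. Near a general point of $B$, the translation $g_i$ is the time-one flow of the vector field dual to a one-form $\theta_i$ on $B$. So $g_i^*\sigma-\sigma$ is the pull-back of $\beta_i=d\theta_i$. The form $\beta_i$ extends holomorphically to $B$, since its pull-back does.

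A general fibre of $\tilde X/\Gamma$ is a polarized abelian variety with universal cover $T_b^*B$. Its lattice is generated by the $\theta_i$ and the periods of $\sigma$ over $H_1(\tilde X_b,\Z)$. The latter are closed one-forms, and the period over $e_i$ is $da_i$. Under the polarization, $H_1(\tilde X_b,\Z)$ is the orthogonal complement of $N$, and $e_i$ is dual to $\theta_i$ up to a common factor. Riemann's first bilinear relation therefore expresses $\sum da_i\wedge\theta_i$ as a constant linear combination of products of closed one-forms. Hence $\sum da_i\wedge\beta_i=0$.

On the polydisc $B$, write $\beta_i=d\eta_i$ with $\eta_i=\sum_j\phi_{ij}\,da_j$. The form $\sum da_i\wedge\eta_i$ is closed and does not involve $dv$. So it equals $\sum da_i\wedge d\psi_i$ for some functions $\psi_i(a)$. Replacing $\eta_i$ by $\eta_i-d\psi_i$, we may assume that $\phi_{ij}=\phi_{ji}$. Now compose $g_i$ with the element $-\sum_j\phi_{ij}e_j$ of $T$. The new $g_i$ preserve $\sigma$. They still commute on $\cL$, by the symmetry of $\phi_{ij}$.

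Applying Lemma \ref{proper} again, we obtain a Lagrangian fibration $X=\tilde X/\Gamma\to B$. For the K\"ahler form defined by $\Theta$, the moment map is the weighted mean of the slopes of the sections $g_\gamma^*u$. So its semistable sets are the $X_s$, and its quotients are the $Q_s$, polarized by $A+L_s$. The datum of the central fibre is therefore the given one, and $m=1$. This also completes the proof of Theorem \ref{main}.
\qqed

\section{Classification in dimension four}

\para{5.1} From now on $n=2$. We first treat arbitrary fibres.

\begin{prop}\label{components}
Every fibre $F=f^{-1}(0)$ satisfies Theorem \ref{four}~{\rm(1)}.
\end{prop}

\pf We use the alternative of Theorem \ref{general}.

Suppose that, over each branch $D_i$ of $D$ at $0$, the general fibre is $m_i$ times a smooth surface. Over a transversal disc, the normalized base change of degree $m_i$ is a smooth family, \'etale over the original threefold. Its Galois group preserves the volume form, so it acts faithfully on $H^{2,0}$ of the central fibre. Thus the local monodromy has order $m_i$.

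Let $B'\to B$ be the finite normal covering defined by the monodromy modulo $3$. It has ramification index $m_i$ over $D_i$. The normalized pull-back $X'\to X$ is \'etale in codimension one, hence \'etale. A transversal slice in $X'$ is a smooth germ finite over $B'$, so $B'$ has a quotient singularity. After a further covering we may assume that $B'$ is smooth. Now $X'\to B'$ is smooth in codimension one, hence smooth by Theorem \ref{general}. So $F_{\rm red}$ is an \'etale quotient of an abelian surface.

Suppose instead that the general fibre over some branch is covered by rational curves. By specialization, every component $Y$ of $F$ is uniruled. Assume that $Y$ is birationally ruled over a curve $Z$ of genus at least $2$. The rational curves in $F$ near a general ruling of $Y$ are rulings, and form a one-dimensional family. By Lemma \ref{ran}, the ruling belongs to an irreducible family ${\mathcal M}$ of rational curves of dimension at least $2$. We take ${\mathcal M}$ closed in the relative cycle space, so it is proper over $B$.

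Smooth fibres contain no rational curves. So ${\mathcal M}$ is a surface dominating a branch of $D$, and its central fibre contains a curve birational to $Z$. By Theorem \ref{general}, the components of its general fibre have geometric genus one. After resolution and Stein factorization we obtain a fibration of genus one with a fibre component of genus at least $2$. This is impossible.
\qqed

\para{5.2} Next we list the admissible data of rank one.

\begin{prop}\label{enumeration}
A triple $(C,J,\xi)$ with $\xi\ne0$ belongs to an admissible datum on $M=\Z$ if and only if it appears in Table \ref{list}, up to an automorphism of the root system.
\end{prop}

We work in the finite root system, with its positive definite form. A component $A_{p-1}$ of $J$ has \emph{size} $p$. A root \emph{touches} a component if it is not orthogonal to it.

\begin{lem}\label{criterion}
Such a triple belongs to an admissible datum only if the following hold.
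\begin{enumerate}
\item[(i)] The components of $J$ are of type $A$. The vector $\xi$ is the projection to $J^\perp$ of a weight $\lambda_0$ which generates the group $\Z/p$ of weights modulo roots of each component.
\item[(ii)] A root $\alpha$ with $(\alpha,\xi)\ne0$ joins two components of $J$, of coprime sizes $p$ and $q$, into a system $A_{p+q-1}$. It touches no other component, and $(\alpha,\xi)=\pm1/pq$. Here size $1$ stands for an empty component.
\end{enumerate}
If $J$ is spanned by simple roots, these conditions are also sufficient.
\end{lem}

\pf Condition (i) is admissibility at a general $s$. If $(\alpha,\xi)\ne0$, an affine root over $\alpha$ lies in a component $R$ of some $R_s$. The group $\widehat G(s,R)$ must be cyclic. So $R$ has exactly two blocks, and the group is $\Z^2/\Z(p,q)$. The image $(u,u')$ of $1$ generates it if and only if $uq-u'p=\pm1$. Since $(\alpha,\xi)=\pm(u/p-u'/q)$, this is (ii).

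For sufficiency, take $\cH$ empty and a general rational line of direction $\xi$ in the flat defined by $J$. Each $R_s$ is then either $J$, or has a base consisting of a base of $J$ and one root as in (ii).
\qqed

Call two orthogonal roots of $J$ a \emph{bad pair} if they lie in one component, or in components whose sizes are not coprime. Condition (ii) implies:
\begin{enumerate}
\item[(iii)] A root orthogonal to neither member of a bad pair is orthogonal to $\xi$.
\end{enumerate}

\para{5.3} {\sc Proof of Proposition \ref{enumeration}.}

\para{5.3.1} {\it Type $A$.} Let $\lambda_0$ have integer coordinates, with sum $u_j$ on the $j$-th block. Conditions (i) and (ii) say that the vectors $(p_j,u_j)$ are primitive, and that any two have determinant $0$ or $\pm1$. They are not all equal, since $\xi\ne0$. As the $p_j$ are positive, this is the first entry of the table.

\para{5.3.2} {\it Type $D_r$.} If $J$ contained both $\varepsilon_1\pm\varepsilon_2$, these would be a bad pair. Then (iii), applied to the roots $\varepsilon_j-\varepsilon_1$, would give $\xi=0$. So after sign changes $J$ divides the coordinates into blocks, and $\xi$ has a constant value $t\ge0$ on each block.

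The coordinates of $\lambda_0$ lie all in $\Z$ or all in $\frac12+\Z$. For a block of size $p$, condition (i) says that $pt$, respectively $pt-p/2$, is an integer prime to $p$. If $t>0$ and $p\ge2$, apply (ii) and (iii) to a root $\varepsilon_i+\varepsilon_j$ within the block. This gives $(p,t)=(2,\frac12)$ or $(3,\frac16)$. So the possible blocks $(p,t)$ are
\[
\begin{array}{ll}
(1,t)\text{ with }t\in\Z,\quad (2,\tfrac12) & \text{in the integral case},\\[2pt]
(1,t)\text{ with }t\in\tfrac12+\Z,\quad (2,0),\quad (3,\tfrac16) & \text{in the half-integral case}.
\end{array}
\]
By (ii), two blocks $(p,t)$ and $(q,t')$ satisfy $pq(t+t')\in\{0,1\}$. In the integral case, exactly one block has $t>0$, and it is $(1,1)$ or $(2,\frac12)$. In the half-integral case, either one block is $(3,\frac16)$ and the others are $(2,0)$, or all blocks are $(1,\frac12)$ or $(2,0)$. These are the four entries of the table, and each satisfies (i) and (ii).

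\para{5.3.3} {\it Types $E_6$, $E_7$, $E_8$, with a bad pair.} All pairs of orthogonal roots are conjugate. So we may take the pair to be $\varepsilon_1\pm\varepsilon_2$ in the subsystem $D_5$, $D_6$ or $D_8$, respectively. By (iii), $\xi$ is orthogonal to this subsystem. This excludes $E_8$. In the other two cases it fixes the direction of $\xi$, and the subsystem contains $J$.

The roots forming a half-spin representation of the subsystem all have the same nonzero value $\pm1/pq$ on $\xi$. The part $J_1$ of $J$ containing the pair is $D_2$ or $D_3$. Each half-spin weight touches exactly one component of $J_1$, and its size is even. Any other component of $J$ is touched by some half-spin weight. So it has odd size, and is a block after sign changes. But a half-spin weight with constant signs on these blocks touches none of them, and would give a different product $pq$. Hence $J=J_1$.

If $J=D_3=A_3$, the half-spin weights restrict to weights of both four-dimensional representations. The integrality of $\lambda_0$ then gives $\frac14+\frac u4\in\Z$ and $\frac14-\frac u4\in\Z$ for some integer $u$, which is impossible. So $J=D_2=\langle\alpha_2,\alpha_3\rangle$ and $\xi=\varpi_1/2$.

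\para{5.3.4} {\it Types $E_6$, $E_7$, $E_8$, without a bad pair.} Now $J$ is $\emptyset$, $A_1$, $A_2$ or $A_2+A_1$.

If $J=\emptyset$, then $\xi$ is minuscule. This gives $\varpi_1$ for $E_6$ and $\varpi_7$ for $E_7$.

If $J=\{\pm\beta\}$, then $\xi$ is a minuscule weight of $\beta^\perp=A_5$, $D_6$ or $E_7$. It must take the values $\pm\frac12$ on the roots with $(\alpha,\beta)=1$. These restrict to the weights of $\wedge^3\C^6$, of a half-spin representation, and of the $56$-dimensional representation, respectively. For $A_5$, only the weights of $\C^6$ and its dual qualify. For $D_6$, only the vector weights do. For $E_7$ none does, since the value $\frac32$ occurs. This gives $\varpi_3/2$ for $E_6$ and $\varpi_6/2$ for $E_7$.

If $J\supset A_2$, consider the roots which restrict to a fixed weight of the standard representation of $A_2$. There are $9$, $15$ or $27$ of them, and their sum is orthogonal to $\xi$. By (i) and (ii), up to a common sign, $\xi$ has the value $-\frac16$ on those which touch a component $A_1$, and $\frac13$ on the others. So two thirds of them touch a component $A_1$. The number which do so is $6$, $8$ or $12$, respectively. Only $E_6$ remains, with $J=A_2+A_1$ and $\xi=\varpi_4/6$.

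\para{5.3.5} It remains to check (i) and (ii) for the seven entries of type $E$. In the order of the table, one can take
\[
\lambda_0=\varpi_1,\ \ \varpi_1,\ \ \varpi_3-\varpi_2,\ \ \varpi_2-\varpi_1;\qquad \varpi_7,\ \ \varpi_7,\ \ \varpi_3-\varpi_2 .
\]
Condition (ii) is clear for $J=\emptyset$. In the four entries with denominator $2$, the roots of value $\frac12$ touch exactly one $A_1$, and those of value $1$ are orthogonal to $J$. For $\varpi_4/6$, the roots of value $\frac16$, $\frac13$ and $\frac12$ touch both components, only $A_2$, and only $A_1$, respectively. No other positive values occur.
\qqed

\para{5.4} {\sc Proof of Theorem \ref{four}.\quad}
Assertion (1) is Proposition \ref{components}. Let $b_1(F)\ne0$ and apply Theorem \ref{main}.

If $\xi=0$ and $\cH$ is empty, all stabilizers are finite. So $\tilde F=F_s$ by (3.3), and we have (a).

If $\xi=0$ and $\cH$ is not empty, admissibility at a point of $\cH$ forces $J=\emptyset$. Then every $S_s$ equals $S$, and the quotient maps $F_s\to mC$ glue. The local form in Theorem \ref{main}~(1) gives (b).

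If $\xi\neq0$, every set $\kappa^{-1}(\St(\nu))$ is bounded, so each component of $\tilde F$ is compact. It is finite over $F$, hence projective. The action of $\C^*$ on it is Hamiltonian, hence algebraic, and the quotient is a rational curve $C_\nu$. So the component is rational, and Proposition \ref{enumeration} gives (c). Every entry of the table occurs by Propositions \ref{enumeration} and \ref{existence}.
\qqed

\end{document}
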